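\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Few-body and many-body contents of unavoidable correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A global unitary can make any quantum state classical, but it can almost never make the state uncorrelated. We determine how many parties the remaining correlations must involve. For $n$ qubits, let $\Delta_k(n)$ be the relative entropy from the worst unitary orbit to the Gibbs states of $k$-local Hamiltonians. We prove that $\Delta_k(n)$ grows linearly in $n$ for $k=1,2$, and we find both rates exactly. For product states the rate is $\ln(5/4)$ per qubit. For $k=3,4$ the growth is of order $\ln n$. For $k\ge5$ the quantity is bounded independently of $n$, and its supremum is $e^{-\Theta(k)}$. Thus every orbit contains a classical state whose correlations are, up to a constant, at most five-body, and five cannot be replaced by four.
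\end{abstract}

\section{Introduction}

The correlations of a composite system change under global unitary operations, while its spectrum does not. Modi and Gu \cite{MG} used this to separate removable correlations from unavoidable ones. They proved that every unitary orbit contains a classical state, and that the orbits containing product states form a surface of low dimension. For $n$ qubits this surface has dimension $n$ in a simplex of dimension $2^n-1$. These two theorems do not say how large the unavoidable correlations are, or how many parties they involve.

Later work has addressed parts of both questions. Jevtic, Jennings and Rudolph \cite{JJR} showed that the bipartite mutual information on an orbit is minimised by a classical state; see also Tegmark \cite{Teg}. The classical problem for $n$ bits goes back to Barlow and collaborators \cite{Bar}. Painsky, Rosset and Feder \cite{PRF} proved that the total correlation left after the best relabelling of outcomes is $\Theta(n)$ in the worst case, with a rate between about $0.3167$ and $1$ bit per site. Cotler, Penington and Ranard \cite{CPR} carried out the dimension count for $k$-local Hamiltonians, and noted that it does not settle approximate locality. Loizeau, Morone and Sels \cite{LMS} gave numerical and analytical evidence that random matrices are approximately two-local in a suitable basis. We know of no earlier determination of the worst case for any $k\ge2$.

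In this article we find the worst-case order of growth for every $k$. Let $\Delta_k(n)$ be the largest amount of correlation of order higher than $k$ that no unitary can remove from $n$ qubits. We prove that
\begin{gather*}
\Delta_1(n)=n\ln\tfrac54+O(1),\qquad \Delta_2(n)=\gamma_2\,n+O(\ln^2n),\\
\Delta_3(n),\ \Delta_4(n)=\Theta(\ln n),\qquad \sup_n\Delta_k(n)=e^{-\Theta(k)}\quad(k\ge5),
\end{gather*}
with an explicit $\gamma_2\approx0.076$. The first formula also closes the gap in \cite{PRF}, at $\log_2(5/4)\approx0.3219$ bits per site. Our main result is the change between $k=4$ and $k=5$. All lower bounds hold for arbitrary unitaries and quantum Hamiltonians. All upper bounds are attained with classical states and classical Hamiltonians. Unlike universal spin models \cite{DC}, the constructions use no auxiliary spins and account for the whole spectrum.

We first define the measure and collect some tools. Then we treat $k\le2$, $k=3,4$ and $k\ge5$ in turn, and we finish with the consequences for the dimension count.

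\section{Unitary orbits}

The system consists of $n$ qubits, and $N=2^n$. Logarithms are natural, $S$ is the von Neumann entropy, $h$ is the binary entropy, and $D$ is the relative entropy. We write $\tau=\tr/N$, $\|H\|_q=\tau(|H|^q)^{1/q}$ and $x_+=\max(x,0)$. Constants $c,C>0$, and those implied by $O(\cdot)$, are absolute.

A Hermitian operator is \emph{$k$-local} if it is a sum of terms that each act on at most $k$ qubits. We absorb the factor $-\beta$ into the Hamiltonian, and put $\sigma_H=e^H/\tr e^H$ and $A(H)=\ln\tau(e^H)$. Then
\begin{gather}\label{D}
D(\rho\|\sigma_H)=n\ln2-S(\rho)-\tr(\rho H)+A(H).
\end{gather}

\head{Definition.} The correlations of order higher than $k$, and their worst unavoidable value, are
\begin{gather}
\mathcal C_k(\rho)=\inf_{H\ k\text{-local}}D(\rho\|\sigma_H),\qquad
\Delta_k(n)=\sup_\rho\,\inf_U\,\mathcal C_k(U\rho U^\dag),
\end{gather}
where $U$ runs over all unitaries on the $n$ qubits. $\square$

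\medskip
The quantity $\mathcal C_k$ is the standard measure of irreducible correlations \cite{Ama,LPW,Zho}. It equals the largest entropy of a state with the same $k$-body marginals as $\rho$, minus $S(\rho)$ \cite{WKAZ}. In particular $\mathcal C_1(\rho)=\sum_iS(\rho_i)-S(\rho)$ is the relative entropy to the product states. Clearly $\Delta_k(n)$ is nonincreasing in $k$ and vanishes for $k\ge n$.

\subsection{Quantum Hamiltonians}

For lower bounds we may assume $\tau(H)=0$, so that $A(H)\ge0$. We use two published results. The first is King's additivity theorem \cite{King}: if every qubit of a state passes through the depolarising channel $\omega\mapsto t\omega+(1-t)\id/2$, with $0\le t\le1$, then the output has entropy at least $nh(\frac{1-t}2)$. The second is the hypercontractive inequality of Montanaro and Osborne \cite{MO}: a $k$-local $H$ satisfies $\|H\|_4\le3^{k/2}\|H\|_2$.

\head{Lemma 1.} Let $H$ be traceless and $k$-local, and let $\psi$ be a pure state. Let $P_j$ be the expectation in $\psi$ of the part of $H$ with Pauli weight $j$, and put $P(t)=\sum_{j=1}^kP_jt^j$. Then
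\begin{gather}\label{noise}
P(t)+nh\big(\tfrac{1-t}2\big)\le n\ln2+A(H)\qquad(-1\le t\le1).
\end{gather}

\emph{Proof.} For $t\ge0$ let $\omega_t$ be $\psi$ with every qubit depolarised. Then $\tr(\omega_tH)=P(t)$, and \eqref{noise} follows from $D(\omega_t\|\sigma_H)\ge0$ and King's theorem. The spin flip $\omega\mapsto Y^{\otimes n}\omega^{T}Y^{\otimes n}$, with $Y$ the Pauli matrix, preserves the spectrum and multiplies Pauli operators of weight $j$ by $(-1)^j$. Applying it to $\omega_t$ gives the inequality at $-t$. $\square$

\head{Lemma 2.} If $H$ is traceless and $k$-local, and $A=A(H)$, then
\begin{gather}
\|H\|_2\le\|H\|_4\le2\cdot27^{k/2}\big(A+\sqrt{2A}\big).
\end{gather}

\emph{Proof.} Put $y=\tau(H_+)=\|H\|_1/2$. The function $e^x-x$ is convex and at least $1$, so
\[
e^A=\tau(e^H-H)\ge\tau(e^{H_+}-H_+)\ge e^y-y\ge\cosh y .
\]
Hence $y\le A+\ln(1+\sqrt{1-e^{-2A}})\le A+\sqrt{2A}$. H\"older's inequality $\|H\|_2\le\|H\|_1^{1/3}\|H\|_4^{2/3}$ and hypercontractivity give $\|H\|_2\le3^k\|H\|_1$. A second use of hypercontractivity finishes the proof. $\square$

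\medskip
Our main test states are $\rho_v=v\psi+(1-v)\id/N$ with $0\le v\le1$. Moving along the orbit only changes $\psi$. Since $S(\rho_v)\le(1-v)n\ln2+\ln2$, Eq.~\eqref{D} gives
\begin{gather}\label{test}
D(\rho_v\|\sigma_H)\ge A(H)+v\,[n\ln2-P(1)]-\ln2 .
\end{gather}

\subsection{Classical states}

For upper bounds we work in the computational basis. States are probability distributions on $\{\pm1\}^n$, and a polynomial of degree $k$ in the spins is a $k$-local Hamiltonian. The symbol $\E$ without a subscript denotes the uniform average, so $A(H)=\ln\E e^H$. Every arrangement of the eigenvalues of $\rho$ on the cube is a classical state in the orbit of $\rho$.

\head{Lemma 3.} Let $H$ be a function on the cube. Suppose that for each $m=1,\dots,N$ there is a distribution $\mu$ with $\max_x\mu(x)\le1/m$ and $\E_\mu H\ge\ln(N/m)-\delta$. Then every orbit contains a classical state $\chi$ with $D(\chi\|\sigma_H)\le A(H)+\delta$.

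\emph{Proof.} Order the configurations by decreasing $H$, and let $u_m$ be uniform on the first $m$. Then $\E_{u_m}H\ge\E_\mu H$, so $D(u_m\|\sigma_H)\le A(H)+\delta$. The eigenvalues, arranged in decreasing order, form a convex combination of the $u_m$. The claim follows from the convexity of $D$. $\square$

\medskip
The next lemma is a relative entropy version of Birg\'e's approximation of monotone densities by histograms \cite{Bir}.

\head{Lemma 4.} Partition the cube into an ordered list of cells. Suppose that each cell with more than one point is at most $\theta$ times as large as the union of the earlier cells. Fill the cells in order with the decreasing eigenvalues of $\rho$, and let $\bar\chi$ be the result after averaging within each cell. Then for every function $H$ the orbit of $\rho$ contains a classical state $\chi$ with
\[
D(\chi\|\sigma_H)\le D(\bar\chi\|\sigma_H)+\ln(1+\theta).
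\]

\emph{Proof.} Let $\lambda$ be the decreasing arrangement. Averaging over permutations within cells shows that some rearrangement $\chi$ has $\E_\chi H\ge\E_{\bar\chi}H$. It remains to bound $S(\bar\chi)-S(\lambda)=D(\lambda\|\bar\chi)$. This is convex in $\lambda$, because $\bar\chi$ is linear in $\lambda$. We may therefore take $\lambda$ uniform on its first $m=m_0+j$ points, where $m_0$ points fill whole cells and $j\ge1$ lie in the next cell, of size $b$. The relative entropy is then $(j/m)\ln(b/j)$. It is zero if $b=1$. Otherwise, by concavity of the logarithm, it is at most $\ln[(m_0+b)/m]\le\ln(1+\theta)$. $\square$

\medskip
Note that the weights which $\bar\chi$ gives to the cells depend only on the spectrum and on the ordered list of cell sizes.

\section{Product states and pair correlations}

Let us begin with the two cases in which the unavoidable correlations are extensive. For $k=1,2$ define
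\begin{gather}
\gamma_k=\max_{0\le t\le1}\Big[h\big(\tfrac{1-t}2\big)-(1-t^k)\ln2\Big].
\end{gather}
For $k=1$ the maximum is at $t=3/5$, and $\gamma_1=\ln(5/4)$. For $k=2$ it is at the positive solution of $t=\tanh(2t\ln2)$, and $\gamma_2>0$ because $\ln 2>1/2$.

\head{Theorem 1.} We have
\[
\big|\Delta_1(n)-n\ln\tfrac54\big|\le\ln2,\qquad
\gamma_2n-\ln2\le\Delta_2(n)\le\gamma_2n+O(\ln^2n).
\]

\emph{Proof.} Fix $t\in[0,1]$. If $k=1$, then $P(t)=tP(1)$. If $k=2$, then
\[
\tfrac{1+t}2P(t)+\tfrac{1-t}2P(-t)=t^2P(1).
\]
In both cases Lemma 1 gives $A(H)-t^kP(1)\ge nh(\frac{1-t}2)-n\ln2$. Inserting this into \eqref{test} with $v=t^k$ proves the lower bounds.

For the upper bounds we use Lemma 3. Given $m$, put $r=\lfloor\log_2(N/m)\rfloor$. Let $\mu$ fix $r$ spins to $+1$ and leave the others uniform, so that $\max\mu\le1/m$. It suffices to arrange $\E_\mu H\ge r\ln2$, which gives $\delta=\ln2$.

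For $k=1$ take $H=\ln2\sum_ix_i$. Then $\E_\mu H=r\ln 2$ and $A(H)=n\ln(5/4)$.

For $k=2$ divide the spins into blocks of sizes $1,2,\dots,2^{J-1}$ and a remainder of size less than $2^J$. Every $r\le n$ is a sum of block sizes, so $\mu$ can be chosen to fix whole blocks. A block of size $b$ with mean spin $t$ contributes the term $bt^2\ln2$ to $H$. This term is nonnegative, and equals $b\ln2$ when the block is fixed. The bound $\binom bf\le e^{bh(f/b)}$ gives $\E e^{bt^2\ln2}\le(b+1)e^{b\gamma_2}$. There are $O(\ln n)$ blocks, so $A(H)\le\gamma_2n+O(\ln^2n)$. $\square$

\medskip
A spectrum with one large eigenvalue over a flat background was already used for the classical lower bound with $k=1$ in \cite{PRF}. Theorem 1 shows that, with the right weight, it is asymptotically the worst spectrum for both $k=1$ and $k=2$.

\section{Three- and four-body correlations}

The test state also suggests what happens for larger $k$. To describe $\rho_{1/2}$ well, a Hamiltonian must nearly saturate \eqref{noise} at both $t=0$ and $t=1$. The entropy term is steep near $t=1$, which forces $P$ to have a slope of order $n\ln n$ there. A penalty $n\ln n\cdot t^{2p}(1-t)$ on the mean spin $t$ supplies this slope, and its average over uniform spins is of order $n^{1-p}\ln n$. This is logarithmic in degree three and negligible in degree five. We now show that degree four does no better than degree three, and that a single cubic Hamiltonian serves all spectra.

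\head{Theorem 2.} For all sufficiently large $n$,
\[
c\ln n\le\Delta_4(n)\le\Delta_3(n)\le C\ln n .
\]

\subsection{The four-body obstruction}

\emph{Proof of the lower bound.} Let $H$ be traceless and four-local, and put $\delta=2D(\rho_{1/2}\|\sigma_H)+2\ln2>1$. By \eqref{test},
\[
\delta\ge A(H)+\big[n\ln2+A(H)-P(1)\big].
\]
Both terms are nonnegative, the second by Lemma 1 at $t=1$. So each is at most $\delta$, and Lemma 1 gives
\begin{gather}\label{slope}
nh\big(\tfrac{1-t}2\big)\le\delta+P(1)-P(t)\qquad(-1\le t\le1).
\end{gather}
Lemma 2 gives $\|H\|_2=O(\delta)$. There are $O(n^2)$ Pauli operators of weight at most two, so the Cauchy--Schwarz inequality gives $|P_1|,|P_2|=O(n\delta)$. Equation \eqref{slope} at $t=-1$ says that $P_1+P_3\ge-\delta/2$, and hence $P_3\ge-Cn\delta$. Also $P(1)\le n\ln2+\delta$. Therefore, for $0\le t\le1$,
\[
P(1)-P(t)=P(1)(1-t^4)-\sum_{j=1}^3P_j(t^j-t^4)\le C'n\delta(1-t).
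\]
Take $t=1-2/n$ in \eqref{slope}. This yields $\ln n\le nh(1/n)\le(1+2C')\delta$, for every $\psi$ and $H$. $\square$

\subsection{A cubic block}

The upper bound is built from blocks with two phases of comparable weight. One phase is disordered and the other is nearly aligned.

\head{Lemma 5.} There is an $\eta_0\in(0,\frac14]$ with the following property. Let $b\ge1$, $0<\eta\le\eta_0$ and $K=2\ln(4e/\eta)$, and let $t$ be the mean of $b$ uniform spins. Then for some $\alpha\in[0,\ln2]$ the function $F(t)=bt^2[\alpha-K(1-t)]$ satisfies:
\begin{itemize}
\item[(i)] $\E[e^F1_{t\ge1-\eta}]=1$, and $(1-\sqrt\eta)\,b\ln2\le F\le b\ln2$ when $t\ge1-\eta$;
\item[(ii)] $F_+$ is convex on $[-1,1]$, and $\E e^{F_+}\le3$;
\item[(iii)] the mean of $F(t')$ is at least $-K$ for any symmetric random variable $t'\in[-1,1]$ with variance at most $1/b$.
\end{itemize}

\emph{Proof.} The expectation in (i) is less than $1$ at $\alpha=0$. It is at least $1$ at $\alpha=\ln2$, because of the point $t=1$. Choose $\alpha$ by continuity. The event $t\ge1-\eta$ has probability at most $2^{-b}e^{bh(\eta/2)}$, and $F\le\alpha b$, so $\alpha\ge\ln2-h(\eta/2)$. On this event,
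\[
F/b\ge\ln2-h(\eta/2)-(K+2)\eta\ge(1-\sqrt\eta)\ln2,
\]
provided $\eta_0$ is small.

The function $F_+=b\,(t_+)^2[\alpha-K(1-t)]_+$ is a product of nonnegative, nondecreasing convex functions, so it is convex. It vanishes for $t\le\frac12$. If $\frac12<t<1-\eta$, the number $f$ of negative spins exceeds $\eta b/2$. Then $\binom bf\le(2e/\eta)^f$ and $F\le b\ln2-Kf/2$, so this range contributes at most $\sum_{f\ge1}2^{-f}=1$ to $\E e^F$. Together with (i) and $e^{F_+}\le1+e^F1_{t>1/2}$, this proves (ii). Part (iii) holds because the cubic term has mean zero. $\square$

\subsection{One Hamiltonian for all orbits}

\emph{Proof of the upper bound.} Put $\ell=\ln n$, and let $J$ be the least integer with $B:=2^{J+1}-2\ge3n/\ell^2$. Then $B=O(n/\ell^2)$ and $J=O(\ell)$. Set aside $J$ or $J+1$ qubits, so that an even number $n_0$ remain. We use $J$ of those set aside as switches $z_1,\dots,z_J\in\{0,1\}$. Group the $n_0$ remaining spins into pairs $(x,x')$.

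We take $H=H'+H''$. The part $H'$ depends only on the differences $x-x'$, and handles large $m$ in Lemma 3. The part $H''$ depends only on the sums $x+x'$ and the switches, and handles small $m$. Under the uniform distribution, conditioned on all differences and switches, the sums are independent, symmetric and bounded by $2$.

\emph{The part $H'$.} Form blocks by repeatedly removing $\lceil\nu/4\rceil$ of the $\nu$ remaining pairs. This gives $q=O(\ell)$ blocks, whose numbers of spins $b_1,\dots,b_q$ satisfy
\begin{gather}\label{sizes}
b_i\le3+\tfrac12\sum_{j>i}b_j .
\end{gather}
Let $t_i$ be the total of the differences in block $i$, divided by $b_i$. It is distributed as the mean of $b_i$ uniform spins. Put $\eta_i=\ell^{-4}$ if more than $n/\ell^2$ spins remained just before block $i$ was removed, and $\eta_i=\eta_0$ otherwise. The first case occurs $O(\ln\ell)$ times. Take $F_i$ and $K_i$ from Lemma 5, and set $H'=\sum_iF_i(t_i)$. For large $n$,
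\begin{gather}\label{soft}
\sum_iK_i=O(\ell),\qquad \sum_i(1-\sqrt{\eta_i})\,b_i\ge n-3n/\ell^2 .
\end{gather}
Flipping one spin changes $H'$ by at most $10\max_iK_i\le\ell$.

\emph{The part $H''$.} Divide the same pairs in a second way, into groups of $2^j$ spins for $j=1,\dots,J$, and a main group of $g=n_0-B$ spins. Let $T_j$ and $T$ be their mean spins. With $L=8\ell$, set
\begin{gather}
H''=gT^2[\ln2-L(1-T)]+\sum_{j=1}^Jz_j2^j\big[T^2\ln2+LT(T_j-T)\big].
\end{gather}
Both parts have degree three. Call group $j$ \emph{selected} if $z_j=1$, and put $B_z=\sum_jz_j2^j$.

\emph{The partition function.} Suppose first that $T\le\frac12$, and let $X$ be the total spin of the selected groups. Then
\[
H''\le-LgT^2/4+LTX\le LX^2/g .
\]
Given the differences and switches, $X$ is a sum of at most $B/2$ independent signs of magnitude $2$. The conditional mean of $e^{sX}$ is therefore at most $e^{Bs^2}$. Integrating over a Gaussian $s$ bounds the conditional mean of $e^{LX^2/g}$ by $(1-4LB/g)^{-1/2}$. This is at most $2$, since $LB/g=O(1/\ell)$. By Lemma 5(ii), the region $T\le\frac12$ contributes at most $2\cdot3^q$ to $\E e^H$.

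Now suppose that $T>\frac12$. Let $f$ and $f'$ count the negative spins in the main group and in the selected groups. Then
\[
H''\le(g+B_z)\ln2-\tfrac12Lf-Lf'+2LBf/g\le(g+B_z)\ln2-2\ell(f+f').
\]
Let $\hat x$ be the configuration with these spins reset to $+1$. We obtain
\[
H(x)\le H'(\hat x)+(g+B_z)\ln2-\ell(f+f').
\]
Fix the switches. The exponential of the last two terms has average $(1+1/n)^{g+B_z}\le e$. The first term depends only on the unselected pairs, and $t_i(\hat x)$ is the conditional mean of $t_i$ given those pairs. Jensen's inequality and Lemma 5(ii) give $\E e^{H'(\hat x)}\le3^q$. Altogether,
\begin{gather}
A(H)\le\ln(2+e)+q\ln3=O(\ell).
\end{gather}

\emph{Large $m$.} Suppose that $\log_2m\ge3n/\ell^2$. We sample the blocks in order, starting with a budget $R=\ln(N/m)$. If the remaining budget is at least $b_i\ln2$, we sample block $i$ with density $e^{F_i}1_{t_i\ge1-\eta_i}$ relative to the uniform distribution, and subtract the observed value of $F_i$ from the budget. Otherwise we sample the block uniformly and call it skipped. The qubits set aside are uniform. Call the resulting distribution $\mu$.

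The budget never becomes negative, so $\max\mu\le e^R/N=1/m$. If no block is skipped, the whole budget is spent, by Lemma 5(i) and \eqref{soft}. Otherwise, applying \eqref{sizes} to the last skipped block shows that at most $3\ln2$ is left, since each later block spends at least $\frac12b_j\ln2$. Lemma 5(iii) controls the skipped blocks, and so
\[
\E_\mu H'\ge R-3\ln2-\sum_iK_i .
\]
The density of $\mu$ depends only on the differences. Hence $\E_\mu T^2\le2/g$, while $T^3$ and $z_jTT_j$ have mean zero. This gives $\E_\mu H''\ge-4L$, and therefore $\E_\mu H\ge R-O(\ell)$.

\emph{Small $m$.} In the remaining case, $d=2\lceil\frac12\log_2m\rceil$ is an even number between $0$ and $B$. Choose the switches so that the unselected groups contain exactly $d$ spins. Let $\mu$ be uniform on these spins, with all other paired spins equal to $+1$ and the qubits set aside held fixed. Then $\max\mu\le1/m$, and on the support of $\mu$,
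\[
H''=(n_0-d)\ln2\ge\ln(N/m)-O(\ell).
\]
A fixed pair has difference zero, so Lemma 5(iii) gives $\E_\mu H'\ge-\sum_iK_i$.

Lemma 3 now applies with $\delta=O(\ell)$. $\square$

\section{Five-body correlations and beyond}

To remove the logarithm we adapt the Hamiltonian to the spectrum. It has to give a prescribed weight to each of about $n$ scales of eigenvalues.

\head{Theorem 3.} For all $k\ge5$ and all $n$,
\[
\Delta_k(n)\le Ce^{-ck}.
\]
Conversely, $\Delta_k(n)\ge2^{-10k-11}$ whenever $k\ge1$ and $n\ge10k+10$.

\subsection{Mixtures of subcubes}

We attach a random pattern to each short range of scales, and detect it through a power of its overlap with the configuration. This device comes from higher-order associative memories \cite{Gar,KH}. Here each stored pattern switches on a small quadratic Hamiltonian, which sets the weights within its range.

\head{Lemma 6.} There is an integer $C_0\ge3$ with the following property. Let $p\ge2$ be an integer, $M=C_0p$ and $n\ge M$. There is an integer $r_0\in[M/2,M)$, depending only on $n$ and $p$, such that for every probability vector $(w_0,w_{r_0+1},\dots,w_n)$ one can find
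\begin{itemize}
\item a partition of the cube into cells $V_0,V_{r_0+1},\dots,V_n$, with $|V_r|=2^{n-r}$ for $r>r_0$, and
\item a polynomial $H$ of degree at most $2p+1$,
\end{itemize}
such that $D(\bar\chi\|\sigma_H)=O(e^{-p})$, where $\bar\chi$ spreads the weight $w_r$ uniformly over $V_r$.

\emph{Proof.} Define
\[
n_1=n,\qquad g_i=\lceil n_i^{1/10}\rceil,\qquad n_{i+1}=n_i-g_i,\qquad a_i=n_i-2g_i .
\]
Keep the indices $i$ with $n_i\ge M$, and let $r_0$ be the first term of the sequence below $M$. If $C_0$ is large, then $r_0\ge M/2$, the $a_i$ are nonincreasing, and
\[
a_i\ge\tfrac45n_i,\qquad a_i\ge e^2p,\qquad g_i^3\le\sqrt{a_i}.
\]
Put
\[
\epsilon=e^{-p},\qquad\Lambda_i=p+3\ln n_i,\qquad K_i=100\Lambda_i,\qquad\zeta_i=K_ia_i(p/a_i)^p .
\]
Each interval $(n_{i+1},n_i]$ contains at least $n_i^{1/10}$ integers. Thus $\sum_i(\ln n_i)/n_i\le\sum_{r\ge3}r^{-11/10}\ln r<\infty$. Since $\zeta_i\le p^2e^{4-2p}K_i/a_i$, we get
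\begin{gather}
\zeta:=\sum_i\zeta_i=O(p^3e^{-2p})=O(\epsilon).
\end{gather}

\emph{Patterns.} We choose $\xi^i\in\{\pm1\}^{a_i}$ so that, for $i<i'$, the patterns $\xi^i$ and $\xi^{i'}$ differ in at least $n_{i'}/5$ of the first $a_{i'}$ positions. Draw them in decreasing order of the index, each uniformly among the strings that satisfy the condition with all patterns already drawn. By Hoeffding's inequality, the excluded fraction at each step is at most $\sum_{i'}e^{-a_{i'}/8}\le\frac12$. The procedure therefore succeeds, and any two patterns have joint density at most $4$ relative to independent uniform strings. We fix a particular outcome below.

Let $f_i$ be the number of disagreements between $\xi^i$ and the first $a_i$ spins. The overlap $t_i=1-2f_i/a_i$ is a linear function of the spins.

\emph{Cells.} Fix $i$ and drop it from the notation. Read the $2g$ qubits after the first $a$ as bits $z_1,\dots,z_g,y_1,\dots,y_g\in\{0,1\}$. Say that these bits are in \emph{position $j$} if $z_j=1$, all other $z$ bits vanish, and $y_1=\dots=y_j=0$. For $r=a+g+j$ with $1\le j\le g$, let $V_r$ consist of the configurations with $f=0$ and the bits in position $j$. This fixes $r$ qubits. As $i$ and $j$ vary, $r$ takes each value in $(r_0,n]$ once. The $V_r$ are disjoint, and their complement $V_0$ has $|V_0|\ge(1-2^{-r_0})N$.

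\emph{The Hamiltonian.} Put $\tilde w_0=w_0+\epsilon$ and $\tilde w_r=w_r+\epsilon/r^2$. Still for fixed $i$, and with $r=a+g+j$, define
\begin{align*}
v_j&=(g+j)\ln2+\ln(\tilde w_r/\tilde w_0),\\
W&=\Big(\sum_jz_j-1\Big)^2+\sum_jz_j(y_1+\dots+y_j),\\
Q&=\sum_jv_jz_j-9g\Lambda W .
\end{align*}
We have $|v_j|\le3g\Lambda$ and $v_j\le2g\ln2+p+1$. In position $j$, $W=0$ and $Q=v_j$. If the bits are in no position, then $W\ge1$ and $\sum_jz_j\le2W$, so $Q\le-\Lambda$. In all cases $|Q|\le21\Lambda g^3\le K\sqrt a/4$. Now set
\begin{gather}
H=\sum_iH_i,\qquad H_i=t_i^{2p-1}Q_i+a_it_i^{2p}\big[\ln2-K_i(1-t_i)\big].
\end{gather}
Since $Q_i$ is quadratic, $H$ has degree at most $2p+1$.

\emph{The partition function.} If $t_i\le\frac12$, then
\[
H_i\le\tfrac14K_ia_i|t_i|^{2p-1}\big(a_i^{-1/2}-|t_i|\big)\le\zeta_i .
\]
If $t_i>\frac12$, then
\[
H_i=t_i^{2p-1}\big[Q_i+a_it_i\ln2-2K_it_if_i\big]\le(X_i)_+,\qquad X_i:=Q_i+a_i\ln2-K_if_i .
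\]
Thus $H\le\zeta+\sum_i(X_i)_+$ everywhere.

Call $i$ \emph{active} if $X_i>0$. For large $C_0$ we have $X_i\le n_i-K_if_i$, so an active index has $f_i<n_i/100$. If $i<i'$ are both active, then $f_i+f_{i'}\ge n_{i'}/5$, and hence
\[
n_{i'}\le6f_i\le n_i/2 .
\]
So the active values of $n_i$ decrease geometrically. If $i$ is the first active index, the other active terms sum to at most $12f_i$. As $K_i-12\ge\Lambda_i$, it follows that
\begin{gather}\label{pointwise}
e^H\le e^\zeta\Big(1+\sum_i2^{a_i}e^{-\Lambda_if_i}e^{Q_i}\Big).
\end{gather}
The variables $f_i$ and $Q_i$ depend on disjoint sets of qubits, and
\[
\E\,2^{a_i}e^{-\Lambda_if_i}=(1+\epsilon n_i^{-3})^{a_i}\le e^\epsilon,\qquad
\E e^{Q_i}\le\epsilon n_i^{-3}+\sum_{n_{i+1}<r\le n_i}\frac{\tilde w_r}{\tilde w_0}.
\]
All the $\tilde w_r$, including $\tilde w_0$, sum to $1+O(\epsilon)$. Averaging \eqref{pointwise} therefore gives
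\begin{gather}\label{A5}
A(H)\le-\ln\tilde w_0+O(\epsilon).
\end{gather}

\emph{The mean energy.} On a cell $V_r$ belonging to the index $i$, we have exactly $H_i=r\ln2+\ln(\tilde w_r/\tilde w_0)$. To control the other terms, note that
\[
|H_i|\le G_i:=K_i\sqrt{a_i}\,|t_i|^{2p-1}+2K_ia_it_i^{2p}.
\]
The Khintchine bound $\E t_i^{2p}\le(2p-1)!!\,a_i^{-p}\le(p/a_i)^p$ and H\"older's inequality give $\E G_i\le3\zeta_i$. In particular the average of $|H|$ over $V_0$ is at most $6\zeta$.

Let $V_r$ belong to $i$, and let $i'\ne i$. The average of $G_{i'}$ over $V_r$ is a nonnegative function of $\xi^i$ and $\xi^{i'}$ alone. If these patterns were independent and uniform, then $t_{i'}$ would be a mean of uniform spins, and this function would have expectation at most $3\zeta_{i'}$. For our random patterns its expectation is therefore at most $12\zeta_{i'}$. Sum over $i'$, and over $r$ with weights $w_r$. For some choice of patterns the total is at most $12\zeta$. With this choice,
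\begin{gather}\label{E5}
\E_{\bar\chi}H\ge\sum_{r>r_0}w_r\big[r\ln2+\ln(\tilde w_r/\tilde w_0)\big]-O(\epsilon).
\end{gather}

Finally,
\[
n\ln2-S(\bar\chi)=w_0\ln w_0+\sum_{r>r_0}w_r(r\ln2+\ln w_r)+O(2^{-r_0}),
\]
and $2^{-r_0}\le\epsilon$. Inserting this, \eqref{A5} and \eqref{E5} into \eqref{D} gives
\[
D(\bar\chi\|\sigma_H)\le w_0\ln\frac{w_0}{\tilde w_0}+\sum_{r>r_0}w_r\ln\frac{w_r}{\tilde w_r}+O(\epsilon)\le O(\epsilon).\qquad\square
\]

\subsection{Arbitrary spectra}

\emph{Proof of Theorem 3.} First take $p=2$, so that $M$ is an absolute constant. If $n<M$, the choice $H=0$ gives $\Delta_5(n)\le M\ln2$. Otherwise order the cells of Lemma 6 as $V_n,V_{n-1},\dots,V_{r_0+1},V_0$. Their sizes are known in advance, and satisfy the hypothesis of Lemma 4 with $\theta=2^{M}$. These sizes and the spectrum determine the weights $w_r$. Lemma 6 then supplies the cells and a five-local Hamiltonian, and Lemma 4 gives $\Delta_5(n)\le C$.

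By monotonicity in $k$, it remains to prove the upper bound when $p=\lfloor k/(C_0+2)\rfloor\ge2$. We may assume $n>k$. Use the first $p+1$ qubits as an address, and partition the cube of the other $n'=n-p-1\ge M$ qubits separately for each address. For half of the addresses use the cells of Lemma 6. For the other half, classify configurations by the position of the first negative spin among $r_0$ fixed qubits, with one further cell for no negative spin. The cells of this second kind have sizes $2^{n'-1},\dots,2^{n'-r_0},2^{n'-r_0}$.

Altogether there are at least $2^p$ cells of each size $1,2,\dots,2^{n'-1}$, and no cell is larger than $2^{n'}$. Order all cells by increasing size. A cell of size $b>1$ is then preceded by at least $2^p$ cells of size at least $b/2$. So Lemma 4 applies with $\theta=2^{1-p}$. Let $\bar\chi$ be the averaged distribution, and let $\pi_u$ be its probability of the address $u$.

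For an address $u$ of the first kind, Lemma 6 provides the cells and a polynomial $H_u$ of degree at most $2p+1$ that approximates the conditional distribution within relative entropy $O(e^{-p})$. For an address of the second kind, the conditional probabilities depend on only $r_0$ qubits. A polynomial $H_u$ of degree at most $r_0$ therefore approximates them arbitrarily well. Put
\[
H=\sum_u1_{\text{address}=u}\,\big[H_u-A(H_u)+\ln\pi_u\big],
\]
where a zero $\pi_u$ is replaced by an arbitrarily small positive number. The degree is at most $p+1+M\le k$. The chain rule gives $D(\bar\chi\|\sigma_H)=O(e^{-p})$, and Lemma 4 gives $\Delta_k(n)=O(2^{-p})$.

For the lower bound, put $\kappa=2^{-10k-10}$. Consider the orbit of the states $\rho=(\id-\Pi)/[(1-\kappa)N]$, where $\Pi$ is a projector of rank $\kappa N$. Let $H$ be traceless and $k$-local, and write $A=A(H)$. H\"older's inequality gives $|\tau(\Pi H)|\le\kappa^{3/4}\|H\|_4$. By \eqref{D} and Lemma 2,
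\[
D(\rho\|\sigma_H)=-\ln(1-\kappa)+\frac{\tau(\Pi H)}{1-\kappa}+A\ \ge\ \kappa+A-\eta\big(A+\sqrt{2A}\big),
\]
where $\eta=4\cdot27^{k/2}\kappa^{3/4}$. Our choice of $\kappa$ gives $\eta^2\le\kappa/2$ and $\eta\le\frac12$. Since $A/2-\eta\sqrt{2A}\ge-\eta^2$, the relative entropy is at least $\kappa/2$. $\square$

\subsection{Consequences for the dimension count}

For fixed $k$, the $k$-local Gibbs states have only polynomially many parameters. For large $n$ their orbits therefore have measure zero, just as the product orbits do \cite{MG,CPR}. Theorem 3 shows that this small set nevertheless comes close to every orbit. Indeed, Pinsker's inequality gives the following statement. For every $0<\varepsilon<\frac12$ and every state $\rho$ of any number of qubits, there are a unitary $U$ and a classical Hamiltonian $H$ of locality $O(\ln(1/\varepsilon))$ with
\[
\tr\big|U\rho U^\dag-\sigma_H\big|\le\varepsilon .
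\]

The threshold at five can also be stated in terms of marginals. Every orbit contains a classical state $\chi$ such that all states with the same five-body marginals have entropy at most $S(\chi)+C$. In contrast, for large $n$, every state in the orbit of $\rho_{1/2}$ shares its four-body marginals with a state whose entropy is larger by at least $c\ln n$.

\section{Conclusion}

We have measured the correlations that survive every global unitary, order by order. In the worst case an extensive amount lies beyond pairs, a logarithmic amount lies beyond three or four parties, and a bounded amount lies beyond five. Non-commuting Hamiltonians and entangled eigenbases improve neither the two linear rates nor the other orders of growth.

The results concern qubits, and the interactions are not restricted to a lattice. We have not optimised the constants in Theorems 2 and 3, and we make no claim that the unitaries can be implemented efficiently. The coefficient of $\ln n$ for $k=3,4$, the exact rate of decay in $k$, and the extension to higher local dimensions remain open.

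\begin{thebibliography}{99}
\bibitem{MG} K. Modi and M. Gu, Coherent and incoherent contents of correlations, arXiv:0902.0735.
\bibitem{JJR} S. Jevtic, D. Jennings and T. Rudolph, Quantum mutual information along unitary orbits, \emph{Phys. Rev. A} {\bf 85}, 052121 (2012).
\bibitem{Teg} M. Tegmark, Consciousness as a state of matter, \emph{Chaos Solitons Fractals} {\bf 76}, 238 (2015).
\bibitem{Bar} H. B. Barlow, T. P. Kaushal and G. J. Mitchison, Finding minimum entropy codes, \emph{Neural Comput.} {\bf 1}, 412 (1989).
\bibitem{PRF} A. Painsky, S. Rosset and M. Feder, Large alphabet source coding using independent component analysis, arXiv:1607.07003, Theorem 1.
\bibitem{CPR} J. S. Cotler, G. R. Penington and D. H. Ranard, Locality from the spectrum, \emph{Commun. Math. Phys.} {\bf 368}, 1267 (2019).
\bibitem{LMS} N. Loizeau, F. Morone and D. Sels, Unveiling order from chaos by approximate 2-localization of random matrices, arXiv:2303.02782.
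\bibitem{DC} G. De las Cuevas and T. S. Cubitt, Simple universal models capture all classical spin physics, \emph{Science} {\bf 351}, 1180 (2016).
\bibitem{Ama} S. Amari, Information geometry on hierarchy of probability distributions, \emph{IEEE Trans. Inf. Theory} {\bf 47}, 1701 (2001).
\bibitem{LPW} N. Linden, S. Popescu and W. K. Wootters, Almost every pure state of three qubits is completely determined by its two-particle reduced density matrices, \emph{Phys. Rev. Lett.} {\bf 89}, 207901 (2002).
\bibitem{Zho} D. L. Zhou, Irreducible multiparty correlations in quantum states without maximal rank, \emph{Phys. Rev. Lett.} {\bf 101}, 180505 (2008).
\bibitem{WKAZ} S. Weis, A. Knauf, N. Ay and M.-J. Zhao, Maximizing the divergence from a hierarchical model of quantum states, arXiv:1406.0833.
\bibitem{King} C. King, The capacity of the quantum depolarizing channel, \emph{IEEE Trans. Inf. Theory} {\bf 49}, 221 (2003).
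\bibitem{MO} A. Montanaro and T. J. Osborne, Quantum boolean functions, \emph{Chicago J. Theor. Comput. Sci.} (2010), arXiv:0810.2435.
\bibitem{Bir} L. Birg\'e, On the risk of histograms for estimating decreasing densities, \emph{Ann. Statist.} {\bf 15}, 1013 (1987).
\bibitem{Gar} E. Gardner, Multiconnected neural network models, \emph{J. Phys. A} {\bf 20}, 3453 (1987).
\bibitem{KH} D. Krotov and J. J. Hopfield, Dense associative memory for pattern recognition, \emph{Adv. Neural Inf. Process. Syst.} {\bf 29} (2016).
\end{thebibliography}

\end{document}
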